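\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{define}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Outcomes}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{An Elementary Proof of the Convexity Characterization for Daily Deals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A daily deals platform cares both about what a merchant will pay and about
how well her coupon will sell, and only the merchant knows either. Cai,
Mahdian, Mehta, and Waggoner showed that, in a general model of such markets,
total welfare can be maximized truthfully exactly when consumer welfare is
convex in each bidder's prediction.

We give a short proof of this characterization that quotes no outside result.
Necessity comes from comparing a type that barely obtains an outcome with a
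type that barely misses it. Sufficiency comes from building the payment one
fair bet at a time. The proof covers every convex function, continuous or not.
We also make explicit three conventions without which the original statement
fails.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A platform that sends coupons to its subscribers has to choose them with
little information. Each merchant knows her own value for being chosen and the
chance that her coupon will sell. The platform can ask for both numbers, and
it can make payments depend on the sales it later observes. Which objectives
can it maximize while giving merchants no reason to lie?

Cai, Mahdian, Mehta, and Waggoner~\cite{cmmw} answered this question in a model
where each bidder has a value and a probabilistic prediction for every
outcome. Their main result (Theorems 4 and 5 of the arXiv version) says that
bidder welfare plus consumer welfare can be maximized truthfully if and only if
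consumer welfare is \emph{component-wise convex}. We simplify the proof in two
places.

First, the original proof of necessity reconstructs a bidder's entire decision
problem. It collects the payment vectors available at each outcome, forms their
upper envelopes, computes in two ways the threshold at which an outcome is
selected, and solves the resulting equation for consumer welfare. We replace
all of this by one inequality between two types, each of which could have bid
as the other. Averaging two instances of the inequality cancels the payments
and leaves the definition of convexity. The same inequality gives the other two
negative results of~\cite{cmmw}.

Second, the original proof of sufficiency imports the theorem that every convex
function on a simplex comes from a proper scoring rule. That theorem rests in
turn on the existence of subgradients, which is delicate on the boundary. We
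construct the payment directly, by one induction over the states that uses only
the convexity inequality and the completeness of $\R$. Incentive compatibility
then takes one line.

Section~\ref{sec:model} sets up the model. Sections~\ref{sec:mechanism}
and~\ref{sec:impossibility} prove the two directions and contain the whole
proof. Section~\ref{sec:applications} recovers the single-deal theorems
of~\cite{cmmw} and shows that our conventions are needed.

\paragraph{Related work.}
The characterization and the mechanism are due to Cai et al.~\cite{cmmw}, whose
payments combine those of Groves~\cite{groves} with the scoring rules of
McCarthy and Savage~\cite{mccarthy,savage}. The closest later treatment we know
is by Frongillo and Kash~\cite{fk}. They characterize truthfulness for all
utilities that are affine in the type, again through an upper envelope and its
subgradients, and they include this setting among their applications.
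Cowgill~\cite{cowgill} studies profit, rather than welfare, for a single agent
with a private value and forecast.

Scores of $-\infty$ are standard in the scoring rule literature~\cite{gr}.
Waggoner~\cite{waggoner} proves that, with such scores, every convex function
on the simplex yields a proper scoring rule. His proof uses a theory of
extended-valued linear functions. Bao and Takatsu~\cite[Lemma 18]{bt} handle
the boundary by restricting to a face, as we do. Both invoke the subgradient
theorem~\cite[Theorem 23.4]{rockafellar}.

Our tools are classical. The induction is the one-dimension extension step of
Helly, Hahn, and Banach (see~\cite[Theorem 3.2]{rudin}), carried out on the
simplex. Letting two types exchange bids is the argument behind weak
monotonicity~\cite{wmon}, and placing types within $\eps$ of a tie goes back to
Green and Laffont~\cite{gl}. Our contribution is to show that these steps alone
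prove the characterization.

\section{The Model}
\label{sec:model}

We work in the general model of~\cite{cmmw}, with $m$ bidders and a finite set
$\Outcomes$ of outcomes. If $o$ is chosen, a \emph{state} from a finite set
$\Omega_{i,o}$ is later observed for each bidder $i$. Write $\Delta_\Omega$ for
the set of distributions on $\Omega$. The private \emph{type} of bidder $i$
gives, for each $o$, a value $v_i(o)\in\R$ and a prediction
$p_i(o)\in\Delta_{\Omega_{i,o}}$ of her state. The \emph{welfare} of $o$ is
\[
  W^o=\sum_{j=1}^m v_j(o)+g_o\bigl(p_1(o),\dots,p_m(o)\bigr),
\]
where the \emph{consumer welfare} $g_o$ is a known real-valued function. It is
\emph{component-wise convex} if it is convex in each prediction when the others
are held fixed.

A (deterministic) \emph{mechanism} takes a reported type, or \emph{bid}, from
each bidder. It chooses an outcome $o$ and gives each bidder $i$ a
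\emph{contract} $t$, which pays her $t_\omega$ in state
$\omega\in\Omega_{i,o}$. Negative entries are charges. Her expected utility is
$v_i(o)+t\cdot p_i(o)$. The mechanism is \emph{welfare-maximizing} if its
outcome maximizes reported welfare, with ties broken in any way. It is
\emph{incentive compatible} if bidding her true type maximizes each bidder's
expected utility, whatever the others bid. It is \emph{individually rational}
for a type if that utility is always nonnegative. It is \emph{truthful} if it
is incentive compatible and individually rational for all permitted types.

We adopt three conventions that are not stated in~\cite{cmmw}.
Section~\ref{sec:applications} shows that the characterization becomes false if
any one of them is dropped.
\begin{enumerate}
\item There are at least two outcomes.
\item As in~\cite{gr}, which~\cite{cmmw} cites for its scoring rules, a
  contract may have $t_\omega=-\infty$ at a state that the bidder reported to
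  have probability zero. All other entries are real, and $0\cdot(-\infty)=0$.
  An honest bidder therefore has finite expected utility.
\item Individual rationality needs a baseline for values. We require it for
  every type with $\max_o v_i(o)\ge0$. This covers nonnegative valuations, as
  well as any bidder who has value zero for an outcome that leaves her out.
\end{enumerate}

Both proofs consider one bidder at a time. Fix $i$ and the bids of the others,
and put
\[
  G_o(q)=\sum_{j\ne i}v_j(o)+g_o\bigl(q,p_{-i}(o)\bigr),
  \qquad\text{so that}\qquad
  W^o=v_i(o)+G_o(p_i(o)).
\]
Component-wise convexity of $g_o$ means that $G_o$ is convex for every such
choice.

\section{A Truthful Mechanism via Fair Bets}
\label{sec:mechanism}

We begin with sufficiency.

\begin{theorem}
\label{thm:mechanism}
Let every $g_o$ be component-wise convex, and for each $i$ let $W_{-i}$ be any
real function of the other bids. Then there is an incentive-compatible,
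welfare-maximizing mechanism in which an honest bidder $i$ has expected utility
$\max_o W^o-W_{-i}$. For a suitable choice of $W_{-i}$, it is individually
rational for every type with $\max_o v_i(o)\ge0$.
\end{theorem}

In particular, one may take $W_{-i}$ to be the optimal welfare without $i$, as
in~\cite{cmmw}, wherever that quantity is defined. The proof uses contracts of
the following kind.

\begin{define}
A contract $t$ \emph{supports} $G:\Delta_\Omega\to\R$ at $p$ if
$t\cdot q\le G(q)$ for all $q\in\Delta_\Omega$, with equality at $q=p$.
\end{define}

To find one, we start with the flat payment $G(p)$ and add bets on single
states at the odds given by $p$.

\begin{lemma}
\label{lem:bets}
A convex function $G:\Delta_\Omega\to\R$ has a supporting contract at every
$p$.
\end{lemma}

\begin{proof}
Put $t_\omega=-\infty$ wherever $p_\omega=0$. This settles every $q$ that gives
such a state positive probability. So we may discard these states and assume
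that $p=(p_1,\dots,p_n)$ has positive entries. Let
\[
  D_k=\{q\in\Delta_\Omega : q_j=p_j\text{ for all }j>k\},
\]
so $D_1=\{p\}$ and $D_n=\Delta_\Omega$. We construct affine functions $\ell_k$
with $\ell_k(p)=G(p)$ and $\ell_k\le G$ on $D_k$, starting from the constant
$\ell_1=G(p)$.

Given $\ell_{k-1}$, let $F=G-\ell_{k-1}$. Take any $x,y\in D_k$ with
$x_k<p_k<y_k$; such points exist, since we can shift a little mass between
states $1$ and $k$. The segment from $x$ to $y$ crosses $D_{k-1}$, where
$F\ge0$. Convexity of $F$ therefore gives
$(y_k-p_k)F(x)+(p_k-x_k)F(y)\ge0$, that is,
\[
  \frac{F(x)}{x_k-p_k}\le\frac{F(y)}{y_k-p_k}.
\]
Choose a real $c$ between all the left sides and all the right sides. Then
$F(q)\ge c(q_k-p_k)$ throughout $D_k$, so
$\ell_k(q)=\ell_{k-1}(q)+c(q_k-p_k)$ works.

Finally, let $t_\omega$ be the value of $\ell_n$ at the point mass on $\omega$.
Since $\ell_n$ is affine, $t\cdot q=\ell_n(q)$.
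\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mechanism}]
The mechanism chooses an outcome $\hat o$ of largest reported welfare. It gives
bidder $i$ a contract $t$ that supports $G_{\hat o}$ at her reported
prediction, and subtracts the flat fee $W_{-i}$. If her true type is
$(v_i,p_i)$, then whatever she bids, her expected utility before the fee is
\[
  v_i(\hat o)+t\cdot p_i(\hat o)
  \;\le\; v_i(\hat o)+G_{\hat o}(p_i(\hat o))
  \;\le\; \max_o W^o .
\]
An honest bid makes both inequalities tight, and no bid changes the fee. This
proves the first claim.

A contract supporting $G_o$ at the uniform distribution has real entries, and
its smallest entry bounds $G_o$ from below. We may therefore take
$W_{-i}=\min_o\inf_q G_o(q)$, which gives
$\max_o W^o-W_{-i}\ge\max_o v_i(o)$.
\end{proof}

\section{Impossibility without Convexity}
\label{sec:impossibility}

The converse needs only incentive compatibility.

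\begin{theorem}
\label{thm:necessary}
If an incentive-compatible, welfare-maximizing mechanism exists, then every
$g_o$ is component-wise convex. This remains true if only nonnegative values
are permitted.
\end{theorem}

Fix an incentive-compatible mechanism, a bidder $i$, the other bids, and an
outcome $o$. Fix also $i$'s values and predictions at all outcomes other than
$o$. Her type is now a pair $(a,p)$, consisting of her value and prediction at
$o$. Say that a type \emph{wins} if bidding it results in $o$, and that it
\emph{loses} otherwise.

\begin{lemma}
\label{lem:swap}
If $(a,p)$ wins with contract $t$ and $(b,q)$ loses, then
$b+t\cdot q\le a+t\cdot p$.
\end{lemma}

\begin{proof}
The two types agree away from $o$, so the losing bid would give both the same
utility $u$. Neither gains by bidding as the other, so
$b+t\cdot q\le u\le a+t\cdot p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:necessary}]
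Let $p=\mu x+(1-\mu)y$, where $x,y\in\Delta_{\Omega_{i,o}}$ and $0<\mu<1$, and
let $0<\eps<1$. The number $M=\max_{o'\ne o}W^{o'}$ has been fixed. Since the
mechanism maximizes welfare, the type $(M-G_o(p)+\eps,\,p)$ wins, with some
contract $t$, and every type $(M-G_o(q)-\eps,\,q)$ loses. By
Lemma~\ref{lem:swap},
\[
  G_o(p)+t\cdot q\le G_o(q)+t\cdot p+2\eps .
\]
Average the cases $q=x$ and $q=y$ with weights $\mu$ and $1-\mu$. The finite
number $t\cdot p$ cancels, leaving
\[
  G_o(p)\le\mu G_o(x)+(1-\mu)G_o(y)+2\eps .
\]
Letting $\eps\to0$ shows that $G_o$ is convex.

If values must be nonnegative, fix $i$'s value at some other outcome so high
that $M\ge1+\max\{G_o(p),G_o(x),G_o(y)\}$. The three types used are then
permitted.
\end{proof}

\section{Applications and Remarks}
\label{sec:applications}

The characterization is now proved. We close by deriving the remaining theorems
of~\cite{cmmw} and justifying the conventions of Section~\ref{sec:model}.

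\medskip
\noindent
{\bf A Single Deal.}
Suppose that one of $m\ge2$ merchants is to be displayed. Merchant $i$ has
value $v_i\in\R$ for being displayed and zero otherwise. Her coupon sells with
probability $p_i$, called its \emph{quality}, and displaying it yields welfare
$v_i+g(p_i)$.

For convex $g$, Theorem~\ref{thm:mechanism} with
$W_{-i}=\max_{j\ne i}\{v_j+g(p_j)\}$ gives a truthful auction. If $g$ is convex
on all of $\R$, as in~\cite[Theorem 1]{cmmw}, all payments can be taken real.
Indeed, the step in Lemma~\ref{lem:bets} can then use points $x<p<y$ of $\R$
even when $p$ is $0$ or $1$. It gives the supporting contract
$g(p)+c(\omega-p)$, where $\omega\in\{0,1\}$ records the sale.

Conversely, the proof of Theorem~\ref{thm:necessary} with $o=i$ varies only
$(v_i,p_i)$. So it applies here and shows that $g$ must be convex on $[0,1]$,
which is the content of~\cite[Theorem 3]{cmmw}. A loser's payment may even
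depend on the winner's sale, because the two types in Lemma~\ref{lem:swap}
value such a payment equally.

\medskip
\noindent
{\bf Quality Thresholds.}
In the single-deal setting, let values lie in $[0,V]$ with $V>0$, and let
$0\le\alpha<\beta<1$ and $\lambda\ge1$. Whenever some quality is at least
$\beta$, we ask for a winner with quality above $\alpha$ and value at least
$\max\{v_j:p_j\ge\beta\}/\lambda$. No incentive-compatible mechanism achieves
this~\cite[Theorem 2]{cmmw}.

To see why, write $\beta=\mu\alpha+(1-\mu)$ with $0<\mu<1$. Give every rival of
$i$ the type $(\delta,\beta)$, where $0<2\lambda\delta<\mu V$. Then
$(2\lambda\delta,\beta)$ must win, while $(V,\alpha)$ and $(0,1)$ must lose.
Averaging Lemma~\ref{lem:swap} over the two losers, with weights $\mu$ and
$1-\mu$, gives $\mu V\le2\lambda\delta$, a contradiction.

\medskip
\noindent
{\bf Real-Valued Payments.}
If the entry $-\infty$ is forbidden, our arguments still give an exact answer.
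\emph{An incentive-compatible, welfare-maximizing mechanism with real payments
exists if and only if every $G_o$ has a real supporting contract at every
point.} The proof of Theorem~\ref{thm:mechanism} gives the ``if'' direction.

For the other direction, fix a winning type with prediction $p$, and let $s$ be
its contract. Given $q$ and $\eps$, put $a=M-G_o(p)+\eps$ and
$b=M-G_o(q)-\eps$, and let $t$ and $u$ be as in the proof of
Lemma~\ref{lem:swap}. The loser could have obtained $s$, and the holder of $s$
could have obtained $t$, so
\[
  b+s\cdot q\le u\le a+t\cdot p\le a+s\cdot p .
\]
Letting $\eps\to0$ gives $s\cdot q-G_o(q)\le s\cdot p-G_o(p)$. Thus $s$,
shifted by a constant, supports $G_o$ at $p$.

For example, $-\sqrt q$ is convex on $[0,1]$, but no real $c$ satisfies
$cq\le-\sqrt q$ throughout. This function has no real supporting contract at
$0$, so it cannot be implemented with real payments. Lemma 2 and Theorem 4
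of~\cite{cmmw} are therefore false when read with real-valued scores. The
second convention restores them for all convex functions.

\medskip
\noindent
{\bf The Other Two Conventions.}
With only one outcome, a mechanism with no payments is incentive compatible and
maximizes welfare for every $g_o$. So necessity requires two outcomes.

Next, no incentive-compatible mechanism is individually rational for all real
valuations. For any constant $C$, a bidder of type $(v_i,p_i)$ can bid
$(v_i-C,p_i)$ and obtain exactly $C$ more than that type obtains. Her honest
utility would then be at least $C$ for every $C$, which is impossible. Some
baseline for values is therefore needed. Any baseline $\max_o v_i(o)\ge-B$ will
do, after lowering $W_{-i}$ by $B$.

\section{Conclusion}

The characterization of Cai et al.\ follows from two elementary facts. A convex
function can be matched at the reported prediction by a flat payment plus fair
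bets, without being exceeded anywhere. This lets an honest bidder collect the
optimal welfare, less a fee she cannot influence, and lets no other bid do
better. Conversely, a type that misses an outcome cannot value the winning
type's outcome and contract more than the winning type does. Applied on the two
sides of a tie, this forces consumer welfare to be convex in each prediction.

\end{document}
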